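\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ug}{\underline{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nobreak\smallskip\noindent\ignorespaces}

\title{Sharp Bounds on the Welfare Gains from\\ Optimal Epidemic Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

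\begin{document}
\maketitle

\begin{abstract}
We determine how much an optimal lockdown can improve on voluntary social distancing in a Susceptible-Infected-Recovered model with forward-looking agents, imperfect testing, and random vaccine arrival. We prove that the ratio of the equilibrium welfare loss from an outbreak to the optimal loss is bounded, uniformly in the severity of the disease and in the discount and vaccine arrival rates, if and only if a full lockdown can bring the reproduction number $\cR$ down to one. We then find the least upper bound in closed form. With perfect testing and linear utility it is $\cR/(\cR-1)$, so no lockdown removes more than a fraction $1/\cR$ of the equilibrium loss. For concave utility and imperfect testing, the formula is exact under explicit conditions that cover the benchmark COVID-19 calibration of Phelan and Toda. Quarantine, in contrast, can outperform the optimal lockdown by an unbounded factor at every positive diagnosis rate.
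\end{abstract}

\section{Introduction}

When COVID-19 began to spread, many people cut their contacts before any government told them to. The benefit of a lockdown should therefore be measured against an equilibrium in which individuals already protect themselves. A large literature has made this comparison numerically, with differing results. \citet{PT} find that the optimal lockdown removes less than 10\% of the equilibrium welfare loss, and that isolating diagnosed cases does much better. \citet{BK} find that a planner would suppress the disease altogether and obtain a much milder recession. Such calculations depend on the fatality rate, the value of life, and the wait for a vaccine, all of which are uncertain or disputed when the decision has to be made.

In this paper we find the largest gain that a lockdown can deliver over \emph{all} values of these parameters. We use the continuous-time model of \citet{PT}. Undiagnosed agents choose how active to be, weighing the utility of activity against the risk of infection, and a fraction $\sigma$ of infections is diagnosed. When $\sigma=1$ this is the standard SIR social distancing game. A lockdown is any time path for the activity of undiagnosed agents, so the planner may encourage activity as well as restrict it. The object of interest is the \emph{price of anarchy}, the supremum of the ratio of the equilibrium loss to the optimal loss.

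We obtain three results. The first and main one is a formula for this supremum. Let $\cR$ be the initial reproduction number without distancing, $a^*$ the activity level that reduces it to one, and $c$ the utility cost of distancing. Let AM and GM be the arithmetic and geometric means of the marginal cost of reducing transmission, taken over the range needed to go from $\cR$ to one. Then the price of anarchy is
\begin{equation}\label{eq:intro}
\Phi=\left(1+\frac{a^*|c'(a^*)|}{c(a^*)}\right)\frac{\mathrm{AM}}{\mathrm{GM}}.
\end{equation}
With perfect testing, this is exact for general concave utility whenever the effective planning horizon is at least $\cR-1$ infectious periods, about three weeks for COVID-19. If utility is also linear, it is exact at every horizon and says that the largest share of the loss that a lockdown can remove is $1/\cR$. With imperfect testing, it is exact under a further explicit inequality, and we show that some such condition is needed. When these conditions fail, we still bound the price of anarchy between $\Phi$ and an explicit multiple of $\Phi$.

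The formula presumes that $a^*$ is feasible. Our second result is that otherwise the price of anarchy is infinite. The relative gains from lockdown are thus unbounded exactly when lockdown is too weak to stop the epidemic.

The third result concerns quarantine. As the initial prevalence $I_0$ tends to zero, the welfare loss behaves like a power of $I_0$. The optimal lockdown does not change the exponent, whereas any reduction in the activity of diagnosed agents does. For small outbreaks, quarantine with no lockdown therefore beats the optimal lockdown with no quarantine, however poor testing is.

\subsection{Related literature}

Strategic distancing was added to the model of \citet{KM} by \citet{Reluga}, \citet{Fenichel}, and \citet{Chen}, among others. \citet{Toxvaerd}, \citet{Rachel}, and \citet{FJS} show that voluntary distancing tends to hold the effective reproduction number near one. This observation is the source of the intuition for the first factor in \eqref{eq:intro}. \citet{Rachel}, \citet{GMP}, and \citet{PT} point out that the equilibrium can have too much distancing as well as too little, so a welfare bound cannot rest on the sign of an externality. The analytical efficiency result of \citet{PT} concerns a planner who intervenes for an instant, and their comparison with the fully dynamic planner is numerical.

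Several papers address the size of the inefficiency. \citet{EHT} and \citet{Cho} compute it numerically in SIR mean field games. \citet{SMYT} solve for equilibrium utility in an undiscounted model with quadratic costs in which agents do not observe their health. \citet{GEN} compare equilibrium and optimum in a model with a single state variable. \citet{BM} bound the price of anarchy of a different game, one of prophylactic investment on a network. The result closest to ours is due to \citet{OR}. In a finite-horizon game with linear costs and no recovery, they prove that the equilibrium is socially optimal among delay strategies, which agrees with the limit $\cR\to\infty$ of our bound $\cR/(\cR-1)$. We are not aware of an earlier uniform bound, sharp or not, for the discounted SIR game.

The price of anarchy originates with \citet{KP}. Our formula resembles the theorem of \citet{Roughgarden} for selfish routing, in that a simple family of examples turns out to be the worst case. The proof is different. It is a verification argument, and one step uses integration by parts to make a dynamic problem pointwise, as in \citet{SS}.

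\section{Behavioral SIR model}

We follow the continuous-time formulation in the online appendix of \citet{PT}, written in terms of losses.

\subsection{Model}

\paragraph{Agents and information}
There is a unit mass of agents, of whom $S$ are susceptible and $I$ are infected. Each new infection is diagnosed with probability $\sigma\in(0,1]$. Agents who have never been diagnosed are called \emph{unknown}. Their mass is $U=\sigma S+1-\sigma$, and each believes herself to be susceptible with probability $\mu(S)=S/(\sigma S+1-\sigma)$.

\paragraph{Actions and preferences}
An unknown agent chooses activity $a\in[\ua,1]$, where $0\le\ua<1$, and receives flow utility $u(a)\le0$. We write $c=-u$. Diagnosed infected agents take a fixed action $a_I\in(0,1]$. A diagnosed infection has present-value cost $K>0$, which includes illness, isolation, and the risk of death. Undiagnosed infections are harmless to the carrier.

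Agents discount at rate $r>0$. A vaccine arrives at Poisson rate $\nu\ge0$ and ends both transmission and distancing. Given $K$, only $\rho=r+\nu$ matters.\footnote{In the notation of \citet{PT}, $K=-V_{I_k}/r$, and the function $V$ below is $-V_U/r$.}

\paragraph{Disease transmission}
If unknown agents follow a measurable path $a_t$, then
\[
\dot S=-\beta a(\sigma a_I+(1-\sigma)a)SI,\qquad \dot I=-\dot S-\gamma I,
\]
where $\beta,\gamma>0$. Put $b_1=\sigma a_I+1-\sigma$ and
\[
b(a)=\frac{\sigma a_I+(1-\sigma)a}{b_1},\qquad m(a)=ab(a),\qquad \cR=\frac{\beta b_1S_0}{\gamma},\qquad g=\gamma(\cR-1).
\]
Thus $m(a)$ is transmission relative to its level at $a=1$, while $\cR$ and $g$ are the initial reproduction number and growth rate at $a=1$. In terms of $s=S/S_0$, $\lambda=\beta b_1I$, and $n_t=m(a_t)$,
\begin{equation}\label{eq:dyn}
\dot s=-ns\lambda,\qquad \dot\lambda=\gamma(\cR ns-1)\lambda .
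\end{equation}

\paragraph{Welfare}
The utilitarian loss is $\sigma KI_0+\int_0^\infty e^{-\rho t}(Uc(a)-\sigma K\dot S)\,dt$. The first term is sunk and we drop it. Keeping it would only lower the ratios that we bound. Let $\theta=\sigma\mu(S_0)\le1$ and $\kappa=\theta K$. The remaining loss, as an annuity per unknown agent, is
\begin{equation}\label{eq:L}
L(a)=\rho\int_0^\infty e^{-\rho t}\left(\frac{U_t}{U_0}c(a_t)-\kappa\dot s_t\right)dt .
\end{equation}
The loss under the optimal lockdown is $L^*=\inf_aL(a)$, over all measurable paths. A planner whose enforcement breaks down at a random date obtains an average of values $L(a)$, so our upper bounds on welfare gains apply at every level of enforcement.

\subsection{Assumptions}

\begin{asmp}[Utility]\label{as:u}
The function $u$ is concave and continuously differentiable on $[\ua,1]$, with $u(1)=0$, $u'>0$ on $[\ua,1)$, and $\log u'$ integrable.
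\end{asmp}

This covers the utility functions of \citet{PT} as well as linear and quadratic costs.

\begin{asmp}[Initial state]\label{as:init}
We have $0<S_0<1$, $0<I_0\le1-S_0$, and $\cR>1$.
\end{asmp}

We maintain both assumptions throughout. Let $n^*=1/\cR$. We call the disease \emph{suppressible} if $m(\ua)\le n^*$. In that case we define $a^*\in[\ua,1)$ by $m(a^*)=n^*$.

\section{Equilibrium analysis}

\subsection{Definition and existence}

Let $p_t=\sigma\mu(S_t)\lambda_t$. An unknown agent who chooses $x$ while the others choose $a_t$ expects to be diagnosed at rate $xb(a_t)p_t$. Let $V_t$ denote her expected future loss.

\begin{defn}[Equilibrium]
An \emph{equilibrium} consists of a measurable path $a_t$, the associated solution of \eqref{eq:dyn}, and a locally absolutely continuous function $V:[0,\infty)\to[0,K]$ such that, for almost every $t$,
\begin{equation}\label{eq:HJB}
\rho V_t=\min_{x\in[\ua,1]}\{c(x)+xb(a_t)p_t(K-V_t)\}+\dot V_t
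\end{equation}
and $x=a_t$ attains the minimum. An equilibrium is an \emph{outbreak} if prevalence rises at the start, meaning that $I_t>I_0$ for arbitrarily small $t>0$.
\end{defn}

Equation \eqref{eq:HJB} is the condition that the perfect Bayesian Markov equilibrium of \citet{PT} satisfies along its path. As in their paper, a deviating agent keeps the belief $\mu(S_t)$. When $\sigma=1$ beliefs play no role and we have the usual symmetric Nash equilibrium. We write $L^e$ for the loss \eqref{eq:L} in an equilibrium. None of our results requires uniqueness.

\begin{prop}[Existence]\label{prop:exist}
An equilibrium exists. In every equilibrium, $L^e=\rho V_0$.
\end{prop}

This and the other longer proofs are in Appendix \ref{sec:proofs}.

\subsection{A ceiling on the equilibrium loss}

Define
\[
Q=\frac{\beta b_1}{\gamma}\int_0^1\sigma\mu(z)\,dz,\qquad H=c(a^*)+a^*u'(a^*),\qquad \xi^*=\frac{u'(a^*)}{b(a^*)} .
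\]

\begin{prop}[Bounds on the value function]\label{prop:ceiling}
Suppose the disease is suppressible.
\begin{enumerate}
\item In every equilibrium, $0<V_t\le(1-e^{-Q})K$ for all $t$.
\item In every outbreak, $\rho V_t\le H$ for all $t$.
\item If $\kappa\lambda_0<\xi^*$, then every equilibrium is an outbreak.
\end{enumerate}
\end{prop}

The ceiling $H$ does not depend on how deadly the disease is. Prevalence stops rising once it induces agents to choose $a^*$. At that point they bear the distancing cost $c(a^*)$, and by the first-order condition their expected infection cost is $a^*u'(a^*)$. A deadlier disease reaches this point at a lower prevalence. Part (iii) shows that the restriction to outbreaks is automatic when $I_0$ is small.

\section{Welfare analysis}

\subsection{The gains from lockdown}

In this subsection the disease is suppressible. The marginal cost of reducing transmission at level $n=m(a)$ is $M(n)=u'(a)/m'(a)$. It is continuous and nonincreasing, and $c(a)=\int_{m(a)}^1M(n)\,dn$. Let $y^*=M(n^*)$, and let $\E$ denote the average over $n$ uniform on $[n^*,1]$. For $y\in(0,y^*]$, define the arithmetic and geometric means of the marginal cost capped at $y$:
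\[
A(y)=\E\min\{M,y\},\qquad G(y)=\exp\E\log\min\{M,y\}.
\]
Since $c(a^*)=(1-n^*)A(y^*)$, the constant in \eqref{eq:intro} is
\begin{equation}\label{eq:Phi}
\Phi=\frac{H}{(1-n^*)G(y^*)} .
\end{equation}
It does not involve $K$, $\rho$, or $I_0$. To cover all parameter values, we also define
\[
\tilde H=c(a^*)+n^*y^*,\qquad \epsilon=\min\left\{\frac{\rho}{\rho+\gamma},\,1-n^*\right\},\qquad \pi=\min\left\{1-e^{-Q},\,\frac{H}{\rho K}\right\},
\]
\begin{equation}\label{eq:Hbar}
\bar H=\max\left\{H,\ \epsilon y^*,\ \pi\tilde H/\theta+(1-\pi)\epsilon y^*\right\}.
\end{equation}
Because $m(a)\le am'(a)$, we have $n^*y^*\le\tilde H\le H$, with $\tilde H=H$ when $\sigma=1$. Corollary \ref{cor:exact} below gives conditions under which $\bar H=H$.

\begin{thm}[Upper bound on the gains from lockdown]\label{thm:upper}
Suppose the disease is suppressible. For every outbreak there is a unique $y\in(0,y^*]$ with $L^e=\bar HG(y)/G(y^*)$, and
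\[
L^*\ge(1-n^*)A(y).
\]
Consequently,
\begin{equation}\label{eq:main}
\frac{L^e}{L^*}\le\frac{\bar H}{H}\,\Phi\le\max\{1/\theta,\ \cR-1\}\,\Phi .
\end{equation}
\end{thm}

When $\bar H=H$, the theorem places the pair $(L^e,L^*)$ on or above a curve parametrized by $y$. The next theorem shows that no part of this curve can be improved.

\begin{thm}[Sharpness]\label{thm:sharp}
Suppose the disease is suppressible and let $y\in(0,y^*)$. One can choose $K$ and $I_0$ as functions of $\rho$ so that, as $\rho\to0$, we have $\rho K\to\infty$, all equilibria are eventually outbreaks, and, for any selection of equilibria,
\[
\liminf L^e\ge HG(y)/G(y^*),\qquad \limsup L^*\le(1-n^*)A(y).
\]
The ratio of the two right-hand sides tends to $\Phi$ as $y\to0$.
\end{thm}

For $\bar\rho\in(0,\infty]$, let $\PoA(\bar\rho)$ be the supremum of $L^e/L^*$ over all $K>0$, all finite $\rho\in(0,\bar\rho]$, all $I_0$, and all outbreaks, with the other parameters held fixed.

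\begin{cor}[Exact price of anarchy]\label{cor:exact}
Suppose the disease is suppressible.
\begin{enumerate}
\item Let $\sigma=1$. Then $\PoA(\bar\rho)=\Phi$ for every $\bar\rho\le\gamma/(\cR-1)$. If $(1-n^*)u'(a^*)\le H$, which holds when $u$ is linear or $\cR\le2$, then also $\PoA(\infty)=\Phi$.
\item Let $\sigma\in(0,1]$ and suppose $(1-e^{-Q})\tilde H<\theta H$. Then $\PoA(\bar\rho)=\Phi$ whenever
\begin{equation}\label{eq:rhobar}
\frac{\bar\rho}{\bar\rho+\gamma}\,y^*\le\min\left\{H,\ e^Q\bigl(H-(1-e^{-Q})\tilde H/\theta\bigr)\right\}.
\end{equation}
The hypothesis holds for every $u$, $\sigma$, and $a_I$ if $\beta b_1/\gamma\le2$ and $S_0$ is close enough to $1$.
\item For every $\sigma$ and $\cR$, the supremum of $L^e/L^*$ over outbreaks with $\rho\le\gamma/(2\cR-1)$ and $\rho\kappa\ge2H$ equals $\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
Each supremum is at least $\Phi$ by Theorem \ref{thm:sharp}, so it suffices to check that $\bar H=H$.

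In (i) we have $\theta=1$, $\tilde H=H$, and $y^*=u'(a^*)$, so we need only $\epsilon y^*\le H$. This follows from $\epsilon\le n^*$ in the first case and from $\epsilon\le1-n^*$ in the second. Linear utility gives $u'(a^*)=H$, and $\cR\le2$ gives $1-n^*\le n^*$.

In (ii), the last term of \eqref{eq:Hbar} is affine in $\pi$, and by \eqref{eq:rhobar} it is at most $H$ at both $\pi=0$ and $\pi=1-e^{-Q}$. If $\beta b_1/\gamma\le2$, then
\[
Q\le2\sum_{k\ge1}\frac{\sigma^k}{k(k+1)}<\sum_{k\ge1}\frac{\sigma^k}{k}=-\log(1-\sigma).
\]
Hence $1-e^{-Q}<\sigma$, and $\theta\to\sigma$ as $S_0\to1$.

In (iii), $\epsilon y^*\le n^*y^*/2\le H/2$ and $\pi\tilde H/\theta\le H^2/(\rho\kappa)\le H/2$.
\end{proof}

The two factors in \eqref{eq:intro} correspond to two things that a planner can do and individuals cannot. Consider a deadly disease and a distant vaccine. Both the planner and the equilibrium end up holding the reproduction number at one, at flow cost $c(a^*)$. In equilibrium, prevalence must stay high enough to make agents want to distance, which costs a further $a^*u'(a^*)$. The planner imposes the same distancing at negligible prevalence. This gives the first factor. The planner can also adopt the cheap forms of distancing early, while prevalence is too low for individuals to care, and so postpone the expensive ones. Optimal staggering replaces the arithmetic mean of marginal costs by the geometric mean. This gives the second factor.

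The content of Theorem \ref{thm:upper} is that when $\bar H=H$, nothing else the planner might do, such as hastening herd immunity or preventing overshoot, yields a larger ratio. The proof solves neither the equilibrium nor the planner's problem. It converts the equilibrium value function into a shadow price of transmission that depends only on prevalence, and shows that at this price no path of prevalence costs less than the stated bound.

With imperfect testing, the factor $\bar H/H$ in \eqref{eq:main} cannot simply be deleted.

\begin{prop}[Some condition is needed]\label{prop:example}
Let $u(a)=a-1$, $\ua=0$, $a_I=\gamma=1$, $S_0=I_0=1/2$, $\sigma=1/(4\cR)$, $\kappa=1/(3\sqrt{\cR})$, and $\rho\le1$. If $\cR\ge33^2$, then $\Phi\le3$, every equilibrium is an outbreak, and $L^e/L^*\ge C\sqrt{\cR}$ for an absolute constant $C>0$.
\end{prop}

In this example agents pay heavily to postpone a very contagious infection, and society would be better off with no distancing at all.

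\subsection{The importance of suppressibility}

One might expect a weaker instrument to yield smaller gains. In relative terms the opposite is true.

\begin{thm}[Dichotomy]\label{thm:dich}
For every $\bar\rho\in(0,\infty]$, $\PoA(\bar\rho)$ is finite if and only if the disease is suppressible.
\end{thm}

If the disease is not suppressible, voluntary distancing no longer caps the loss, and the main hope is to delay the epidemic until the vaccine arrives. Slowing transmission buys the same delay at any small level of prevalence. The planner starts at once, whereas individuals wait until their own risk is significant.

\subsection{The importance of quarantine}

A \emph{quarantine} lowers $a_I$ to some $a_I'\in(0,a_I)$ and replaces $K$ by some $K'\ge K$, so it may be arbitrarily costly to those isolated. The initial growth rate becomes $g_q=g-\beta\sigma S_0(a_I-a_I')<g$, which need not be positive. Let $L^e_q$ be the loss in any equilibrium with quarantine and no lockdown.

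\begin{thm}[Quarantine versus lockdown]\label{thm:quar}
Suppose the disease is suppressible and $\rho<g$. As $I_0\to0$ with all other parameters fixed,
\[
L^e=I_0^{\rho/g+o(1)},\qquad L^*=I_0^{\rho/g+o(1)},\qquad L_q^e\le I_0^{\rho/\max\{g_q,\rho\}+o(1)}.
\]
Hence $L^e_q/L^*\to0$ for every $\sigma>0$ and every quarantine.
\end{thm}

The cost of quarantine is proportional to prevalence, so it is worth using however rare the disease is. The cost of lockdown is proportional to the population.

\section{Numerical illustration}

Table \ref{tab} evaluates \eqref{eq:Phi} with perfect testing. The largest share of the equilibrium loss that lockdown can remove is $1-1/\Phi$. By Corollary \ref{cor:exact}(i), the entries are exact suprema over $\rho\le\gamma/(\cR-1)$. The first row, and the columns with $\cR\le2.5$, are exact with no restriction on $\rho$.

\begin{table}[htb]
\centering
\begin{tabular}{lcccc}
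\toprule
& & \multicolumn{3}{c}{$1-1/\Phi$}\\
\cmidrule{3-5}
$u(a)$ & $\Phi$ & $\cR=1.5$ & $\cR=2.5$ & $\cR=5$\\
\midrule
$a-1$ & $\dfrac{\cR}{\cR-1}$ & 67\% & 40\% & 20\%\\[10pt]
$\log a$ & $\dfrac{(1+\log\cR)\,\cR^{\cR/(\cR-1)}}{e(\cR-1)}$ & 71\% & 54\% & 44\%\\[10pt]
$-(1-a)^2/2$ & $\dfrac{e(\cR+1)}{2(\cR-1)}$ & 85\% & 68\% & 51\%\\
\bottomrule
\end{tabular}
\caption{Maximal gains from lockdown when $\sigma=1$.}\label{tab}
\end{table}

The benchmark calibration of \citet{PT} has log utility, $\ua=0.01$, $\sigma=0.4$, $a_I=1$, $S_0=1-10^{-6}$, and daily rates $\beta=1/5.4$ and $\gamma=1/13.5$. To three decimals,
\[
a^*=0.549,\quad H=1.600,\quad \tilde H=1.289,\quad y^*=1.722,\quad G(y^*)=0.960,\quad Q=0.584 .
\]
Thus $(1-e^{-Q})\tilde H/\theta\approx1.427<H$, and \eqref{eq:rhobar} holds with $\bar\rho=1/62$. Over all values of life, all fatality rates, and all horizons $1/\rho$ of at least 62 days, the price of anarchy is exactly $\Phi\approx2.78$. Lockdown can therefore remove up to about 64\% of the loss, and no more. The gains below 10\% that they report are a feature of the severity and horizon that they use.

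\section{Concluding remarks}

We have shown that voluntary distancing comes within a constant factor of the optimal lockdown precisely when the disease is suppressible, and we have identified the constant under explicit conditions. It depends on transmission and on the shape of utility, but not on the value of life, the fatality rate, or the prospects for a vaccine.

Three limitations should be noted. First, $\Phi$ is a worst case, approached for a deadly disease that is detected early, and actual gains may be much smaller. Second, when $\bar H>H$ we bound the price of anarchy but do not determine it. Third, for $\sigma<1$ our results use the belief convention of \citet{PT} and do not cover agents who adjust their beliefs after their own deviations. That case, along with heterogeneous risk and waning immunity, would require a replacement for Proposition \ref{prop:ceiling}.

\appendix
\section{Proofs}\label{sec:proofs}

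We begin with the game played at a single instant. For $\xi\ge0$, let $B(\xi)$ be the set of $a\in[\ua,1]$ such that $x=a$ minimizes $c(x)+xb(a)\xi$.

\begin{lem}\label{lem:static}
\begin{enumerate}
\item $B(\xi)$ is a nonempty compact interval, $B$ has closed graph, and $B(0)=\{1\}$. If $\xi<\xi'$, then $\max B(\xi')\le\min B(\xi)$.
\item The number $f(\xi)=c(a)+m(a)\xi$ does not depend on $a\in B(\xi)$. The function $f$ is continuous and nondecreasing, with $0<f(\xi)\le\xi$ for $\xi>0$.
\item If the disease is suppressible, then $f(\xi^*)=H$, $\min B(\xi)>a^*$ for $\xi<\xi^*$, and $\max B(\xi)\le a^*$ for $\xi>\xi^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\psi=u'/b$ is continuous and nonincreasing. By convexity of $c$, we have $a\in B(\xi)$ if and only if
\begin{equation}\label{eq:foc}
\psi(a)\le\xi\ \text{ unless } a=1,\qquad\text{and}\qquad \psi(a)\ge\xi\ \text{ unless } a=\ua .
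\end{equation}
Thus $B(\xi)$ is the set of minimizers of the convex function $a\mapsto a\xi+\int_a^1\psi$, which gives (i).

For (ii), let $\xi\le\xi'$, $a\in B(\xi)$, and $a'\in B(\xi')$. If $b(a')\xi'<b(a)\xi$, then comparing the two minimization problems gives $a'\ge a$, and so $b(a')\xi'\ge b(a)\xi$, a contradiction. Therefore $b(a)\xi$ is a single-valued nondecreasing function of $\xi$, and so is $f(\xi)=\min_x\{c(x)+xb(a)\xi\}$. Continuity follows from the closed graph. Taking $x=1$ gives $f(\xi)\le\xi$. Positivity holds because $c(a)>0$ for $a<1$ and $m(1)=1$.

Part (iii) follows from \eqref{eq:foc} and $\xi^*=\psi(a^*)$.
\end{proof}

By the lemma, the equilibrium conditions are equivalent to
\begin{equation}\label{eq:eq}
\dot V=\rho V-f(\xi),\qquad a_t\in B(\xi_t)\ \text{a.e.},\qquad\text{where }\xi_t=p_t(K-V_t).
\end{equation}
In particular $V$ is continuously differentiable. Since it is bounded,
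\begin{equation}\label{eq:Vint}
V_t=\int_t^\infty e^{-\rho(t'-t)}f(\xi_{t'})\,dt' .
\end{equation}
Since $s\le\mu(S)/\mu(S_0)\le1$, we also have
\begin{equation}\label{eq:xi}
p\le\theta\lambda,\qquad s(1-V/K)\kappa\lambda\le\xi\le\kappa\lambda .
\end{equation}
Hence, almost everywhere,
\begin{equation}\label{eq:growth}
\dot\lambda/\lambda\ge\gamma\bigl(\cR\, s\, m(\min B(\kappa\lambda))-1\bigr).
\end{equation}
Because $\min B(\xi)\to1$ as $\xi\to0$, this proves the following.

\begin{lem}\label{lem:growth}
For each $g'\in(0,g)$ there is $\delta\in(0,1/2)$, independent of $(K,\rho,I_0)$, such that in every equilibrium $\dot\lambda\ge g'\lambda$ at almost all times with $\kappa\lambda\le\delta$ and $s\ge1-\delta$. Any smaller positive $\delta$ also works.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $X$ be the set of measurable paths $n:[0,\infty)\to[m(\ua),1]$ with the weak* topology of $L^\infty$. It is convex, compact, and metrizable. Each $n\in X$ determines $(s,\lambda)$ through \eqref{eq:dyn}. These solutions are unique, uniformly bounded, and uniformly Lipschitz, and \eqref{eq:dyn} is affine in $n$. By the Arzel\`a--Ascoli theorem, $n\mapsto p$ is therefore continuous for locally uniform convergence.

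Given $p$, the equation $\dot V=\rho V-f(p(K-V))$ has exactly one solution with values in $[0,K]$. For existence, extend $f$ by zero to negative arguments and solve backward from $V_T=0$. The solution stays in $[0,K]$, because $\dot V<0$ at $V=0$ and $\dot V>0$ at $V=K$. Now let $T\to\infty$ along a subsequence. For uniqueness, monotonicity of $f$ implies that a positive difference between two solutions grows at least like $e^{\rho t}$. Uniqueness and Arzel\`a--Ascoli show that $V$, and hence $\xi$, depends continuously on $n$.

Let $\mathcal T(n)$ be the set of $\tilde n\in X$ with $\tilde n_t\in m(B(\xi_t))$ almost everywhere. It is convex and contains the measurable path $m(\min B(\xi_t))$. Suppose $n^j\to n$ and $\tilde n^j\to\tilde n$, with $\tilde n^j\in\mathcal T(n^j)$. Since $B$ has closed graph,
\[
m(\min B(\xi_t))\le\liminf_j\tilde n^j_t\le\limsup_j\tilde n^j_t\le m(\max B(\xi_t))\quad\text{a.e.}
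\]
Integrating over bounded measurable sets and applying Fatou's lemma gives $\tilde n\in\mathcal T(n)$. A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point \citep{Glicksberg}. A fixed point of $\mathcal T$ satisfies \eqref{eq:eq}.

Finally, $\dot U=\sigma\dot S=-Unp$, so \eqref{eq:eq} gives
\[
\frac{d}{dt}(UV)=\rho UV-Uc(a)+\sigma K\dot S .
\]
Multiplying by $e^{-\rho t}$ and integrating yields $\rho V_0=L^e$. No part of this proof uses $\cR>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ceiling}]
(i) Since $\frac{d}{dt}(S+I)=-\gamma I$ and $\mu(S)\le\mu(S+I)$, we have $\int_0^\infty p\,dt\le Q$. By \eqref{eq:Vint} and $f(\xi)\le Kp$, it follows that $V_t\to0$. Also $\frac{d}{dt}(K-V)\le p(K-V)$, so Gronwall's inequality on $[t,\infty)$ gives $K\le(K-V_t)e^Q$. This is the upper bound. It implies $\xi>0$, and then $V>0$ by \eqref{eq:Vint}.

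(ii) The function $I$ is integrable and Lipschitz, so $p_t\to0$. Let $t_1$ be the first time at which $p$ attains its maximum. We claim that $\xi_{t_1}\le\xi^*$. If not, Lemma \ref{lem:static}(iii) gives $a_t\le a^*$ almost everywhere near $t_1$, so $\lambda$ and $p$ are nonincreasing near $t_1$. If $t_1>0$, this contradicts the choice of $t_1$. If $t_1=0$, it contradicts the definition of an outbreak.

Let $t_2$ be a time at which $V$ attains its maximum. Then $\dot V_{t_2}\le0$ and
\[
\xi_{t_2}=p_{t_2}(K-V_{t_2})\le p_{t_1}(K-V_{t_1})\le\xi^* .
\]
By \eqref{eq:eq}, $\rho V_{t_2}\le f(\xi_{t_2})\le f(\xi^*)=H$.

(iii) Choose $\xi_1\in(\kappa\lambda_0,\xi^*)$. Then $\cR\,m(\min B(\xi_1))>1$. For small $t$ we have $\kappa\lambda_t\le\xi_1$ and $s_t$ close to $1$, so $\dot\lambda>0$ by \eqref{eq:growth}.
\end{proof}

The proof of Theorem \ref{thm:upper} needs some properties of the two means.

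\begin{lem}\label{lem:means}
On $(0,y^*]$, the functions $A$ and $G$ are continuous and strictly increasing, with $0<G(y)\le A(y)\le y$. Moreover:
\begin{enumerate}
\item $A\circ G^{-1}$ is continuously differentiable, with derivative $y/G(y)$ at the point $G(y)$;
\item $y/G(y)$ and $A(y)/G(y)$ are nondecreasing and tend to $1$ as $y\to0$;
\item if $y\le y'$, then $y\bigl(G(y')/G(y)-1\bigr)\le A(y')-A(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Assumption \ref{as:u}, $\log M$ is integrable, so $G>0$. The inequality $G\le A$ is Jensen's. Let $w(y)$ be the fraction of $[n^*,1]$ on which $M>y$. It is positive for $y<y^*$. The functions $A$ and $\log G$ are locally Lipschitz, with $A'=w$ and $(\log G)'=w/y$ almost everywhere. Hence they are strictly increasing, and for $y<y'$,
\[
y\le\frac{A(y')-A(y)}{\log G(y')-\log G(y)}\le y' .
\]
This gives (i).

For (ii), we have $(\log(y/G))'=(1-w)/y\ge0$ and $(\log(A/G))'=w(1/A-1/y)\ge0$. By dominated convergence, $\log(G(y)/y)=\E\min\{\log(M/y),0\}\to0$ as $y\to0$.

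For (iii), the difference $\min\{M,y'\}-\min\{M,y\}$ vanishes unless $M>y$. By Jensen's inequality,
\[
\frac{G(y')}{G(y)}\le\E\frac{\min\{M,y'\}}{\min\{M,y\}}=1+\frac{A(y')-A(y)}{y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\av{Z}=\rho\int_0^\infty e^{-\rho t}Z_t\,dt$. If $Z$ is Lipschitz and $Z_0=0$, then $\langle\dot Z\rangle=\rho\av Z$. For $y\in(0,y^*]$, put
\[
h(y)=n^*y+(1-n^*)A(y),
\]
so that $h(y^*)=\tilde H$. For all $a\in[\ua,1]$,
\begin{equation}\label{eq:fenchel}
c(a)+m(a)y\ge h(y).
\end{equation}
Indeed, with $n=m(a)$ the left side is $\int_n^1M+ny$. For $n\ge n^*$ this is at least $n^*y+\int_{n^*}^1\min\{M,y\}$. For $n\le n^*$ it is nonincreasing in $n$, because $M\ge y^*\ge y$ there. The rest of the proof has five steps.

\step{1}{Under any policy, prevalence lies below a logistic curve.}
Since $ns\le1$, \eqref{eq:dyn} gives $\dot\lambda\le gns\lambda=-g\dot s$. Hence
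\begin{equation}\label{eq:depl}
\lambda_t-\lambda_0\le g(1-s_t).
\end{equation}
With $N=g+\lambda_0$, it follows that $\dot\lambda\le gs\lambda\le(N-\lambda)\lambda$. Therefore $\lambda_t\le\Lambda(t)<N$, where $\Lambda'=(N-\Lambda)\Lambda$ and $\Lambda(0)=\lambda_0$. The function $\Lambda$ is an increasing bijection from $[0,\infty)$ to $[\lambda_0,N)$. Put $q=(N-\Lambda)/g>0$. Then
\[
q(0)=1,\qquad q'=-\Lambda q,\qquad(\log\Lambda)'=gq .
\]

\step{2}{The equilibrium defines a shadow price.}
Fix an outbreak. Let $v(\tau)=\rho V_\tau$ and $\bar v=\max v$. By Proposition \ref{prop:ceiling}, $0<v\le\bar v\le H\le\bar H$ and $\bar v\le\pi\rho K$. We can therefore define $0<Y(\tau)\le\bar y\le y^*$ uniquely by
\[
v(\tau)=\bar H\,\frac{G(Y(\tau))}{G(y^*)},\qquad\bar v=\bar H\,\frac{G(\bar y)}{G(y^*)} .
\]
The number $y$ in the theorem is $Y(0)$. From \eqref{eq:eq}, $f(\xi)\le\xi$, and $p\le\theta\Lambda$, we get $v'\ge\rho v-\Lambda(\rho\kappa-\theta v)$. By Lemma \ref{lem:means}(i),
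\begin{equation}\label{eq:AY}
\frac{d}{d\tau}A(Y)=\frac{Yv'}{v}\ge\rho Y-\Lambda\frac Yv(\rho\kappa-\theta v).
\end{equation}

\step{3}{The constant $D=\rho\kappa-h(\bar y)$ satisfies $D\ge\epsilon(\bar y/\bar v)(\rho\kappa-\theta\bar v)\ge0$.}
By Lemma \ref{lem:means}(ii), $\bar y/\bar v\le y^*/\bar H$ and $h(\bar y)/\bar v\le\tilde H/\bar H$. Let $\omega=\bar v/(\rho K)$, so that $0<\omega\le\pi<1$. Then
\[
\frac{h(\bar y)+\epsilon(\bar y/\bar v)(\rho\kappa-\theta\bar v)}{\rho\kappa}
=\frac{\omega}{\theta}\frac{h(\bar y)}{\bar v}+(1-\omega)\epsilon\frac{\bar y}{\bar v}
\le\frac{\omega\tilde H/\theta+(1-\omega)\epsilon y^*}{\bar H}.
\]
The last expression is affine in $\omega$. By \eqref{eq:Hbar} it is at most $1$ at $\omega=0$ and at $\omega=\pi$, and so it is at most $1$ in between.

\step{4}{The following function is nondecreasing:}
\[
\Psi(\tau)=q(\tau)A(Y(\tau))+(1-q(\tau))\bigl(A(\bar y)+D/\epsilon\bigr)-\rho\int_0^\tau Yq .
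\]
By \eqref{eq:AY},
\[
\Psi'\ge q\Lambda\left(A(\bar y)-A(Y)+\frac D\epsilon-\frac Yv(\rho\kappa-\theta v)\right).
\]
Split the last term as
\[
\frac Yv(\rho\kappa-\theta v)=\frac Yv(\rho\kappa-\theta\bar v)+\theta Y\left(\frac{G(\bar y)}{G(Y)}-1\right).
\]
The first part is at most $D/\epsilon$, by $Y/v\le\bar y/\bar v$ and Step 3. The second is at most $A(\bar y)-A(Y)$, by $\theta\le1$ and Lemma \ref{lem:means}(iii). Hence $\Psi'\ge0$.

\step{5}{Every policy has loss at least $(1-n^*)\Psi(0)$.}
Now let $a$ be an arbitrary policy, and let $n,s,\lambda,U$ denote its paths. By Step 1 we can define $\tau_t$ by $\Lambda(\tau_t)=\max\{\lambda_t,\lambda_0\}$. The path $\tau_t$ need not be monotone. Set
\[
y_t=Y(\tau_t),\qquad z_t=1-q(\tau_t)=(\lambda_t-\lambda_0)^+/g .
\]
By \eqref{eq:depl}, $1-s\ge z$. By \eqref{eq:dyn}, almost everywhere,
\[
-\dot s=(1-n^*)(\dot\lambda+\gamma\lambda)/g\ge(1-n^*)(\dot z+\gamma z).
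\]
On the set where $z=0$, this holds because $\dot z=0$ almost everywhere there and $-\dot s\ge0$. Averaging gives $\rho\av{1-s}\ge(1-n^*)(\rho+\gamma)\av z$. The two bounds together yield
\begin{equation}\label{eq:z}
\av{1-s}\ge(1-n^*)\av z/\epsilon .
\end{equation}

Since $U/U_0\ge s$, we have $L(a)\ge\av{sc(a)+\rho\kappa(1-s)}$. Applying \eqref{eq:fenchel} with $y=y_t$,
\[
sc(a)+\rho\kappa(1-s)\ge\bigl[h(y)-nsy\bigr]+\bigl[h(\bar y)-h(y)\bigr](1-s)+D(1-s).
\]
By \eqref{eq:dyn}, $ns=n^*+(1-n^*)\dot\lambda/(g\lambda)$, so the first bracket equals $(1-n^*)(A(y)-y\dot\lambda/(g\lambda))$. The second bracket is at least $(1-n^*)(A(\bar y)-A(y))\ge0$. Using $1-s\ge z$ for the second term and \eqref{eq:z} for the third,
\begin{equation}\label{eq:almost}
\frac{L(a)}{1-n^*}\ge\av{(1-z)A(y)+z\bigl(A(\bar y)+D/\epsilon\bigr)}-\av{\frac{y\dot\lambda}{g\lambda}} .
\end{equation}

Because $y_t$ is a function of $\lambda_t$, the last integrand is a total derivative. For $l\in(0,N)$, let
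\[
P(l)=\int_{\lambda_0}^l\frac{Y(\Lambda^{-1}(\max\{l',\lambda_0\}))}{gl'}\,dl' .
\]
Then $P(\lambda_t)$ vanishes at $t=0$ and has the bounded derivative $y\dot\lambda/(g\lambda)$. The last average in \eqref{eq:almost} therefore equals $\rho\av{P(\lambda)}$. If $\lambda_t\ge\lambda_0$, the substitution $l'=\Lambda(\tau)$ gives $P(\lambda_t)=\int_0^{\tau_t}Yq$. If $\lambda_t<\lambda_0$, then $P(\lambda_t)<0=\int_0^{\tau_t}Yq$. By \eqref{eq:almost} and Step 4,
\[
\frac{L(a)}{1-n^*}\ge\av{\Psi(\tau_t)}\ge\Psi(0)=A(Y(0)).
\]

This proves the lower bound on $L^*$. Since $A\ge G$ and $L^e=v(0)$, we obtain $L^*\ge(1-n^*)G(y^*)L^e/\bar H$, which is the first inequality in \eqref{eq:main}. The second follows from $\tilde H\le H$, $\theta\le1$, and $\epsilon y^*\le(\cR-1)n^*y^*\le(\cR-1)H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\ell=\log(G(y^*)/G(y))>0$. Choose $K$ and $I_0$ so that
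\[
\kappa=e^{2g/\rho^2},\qquad\kappa\lambda_0=e^{-g\ell/\rho}.
\]
Then $\rho K\to\infty$. For small $\rho$ we have $I_0\le1-S_0$, and all equilibria are outbreaks by Proposition \ref{prop:ceiling}(iii).

\step{1}{Upper bound on $L^*$.}
Fix $y'\in(y,y^*)$. For $n\in[n^*,1]$, let $T(n)=\rho^{-1}\log\max\{M(n)/y',1\}$, which is nonincreasing in $n$. Consider the policy whose transmission $n_t$ equals $n^*$ plus the length of the interval $\{n\in[n^*,1]:T(n)>t\}$. Its flow cost is $c(a_t)=\int_{\{T(n)\le t\}}M(n)\,dn$, so by Fubini's theorem
\[
\av{c(a)}=\int_{n^*}^1M(n)e^{-\rho T(n)}\,dn=(1-n^*)A(y').
\]
Moreover, for all $t$,
\[
\log\frac{\lambda_t}{\lambda_0}\le\gamma\cR\int_0^\infty(n_{t'}-n^*)\,dt'=\gamma\cR\int_{n^*}^1T(n)\,dn=\frac g\rho\log\frac{G(y^*)}{G(y')} .
\]
Hence $-\kappa\dot s_t\le\kappa\lambda_t\le(G(y)/G(y'))^{g/\rho}\to0$ uniformly in $t$. Since $U\le U_0$, we get $\limsup L^*\le(1-n^*)A(y')$. Now let $y'\downarrow y$.

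\step{2}{Lower bound on $L^e$.}
Fix $g'\in(0,g)$ and $\xi_1\in(0,\xi^*)$. By Lemma \ref{lem:growth}, Lemma \ref{lem:static}(iii), and \eqref{eq:growth}, there are $g_1>0$ and $0<\delta<\min\{\xi_1,1/2\}$, independent of $\rho$, with the following property. While $s\ge1-\delta$, the quantity $\kappa\lambda$ grows at rate at least $g'$ when it is at most $\delta$, and at rate at least $g_1$ when it is at most $\xi_1$.

On $[0,\rho^{-2}]$ we have $1-s_t\le\lambda_0e^{gt}/g\le e^{-g/\rho^2}/g\to0$. So for small $\rho$ we have $\kappa\lambda_t\ge\xi_1$ on $[T_\rho,\rho^{-2}]$, where
\[
T_\rho=\frac{g\ell}{g'\rho}+\frac1{g_1}\log\frac{\xi_1}{\delta}.
\]
Since $V/K\le H/(\rho K)\to0$, \eqref{eq:xi} gives $\xi_t\ge(1-o(1))\xi_1$ uniformly on this interval. By \eqref{eq:Vint},
\[
L^e\ge f\bigl((1-o(1))\xi_1\bigr)\bigl(e^{-\rho T_\rho}-e^{-1/\rho}\bigr)\longrightarrow f(\xi_1)e^{-g\ell/g'} .
\]
Letting $\xi_1\uparrow\xi^*$ and $g'\uparrow g$ gives $\liminf L^e\ge He^{-\ell}=HG(y)/G(y^*)$.

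The last claim of the theorem follows from Lemma \ref{lem:means}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here $H=1$ and $M=1/m'\ge1/2$, so $\Phi\le2\cR/(\cR-1)\le3$. Also $\beta=2\cR$, $\lambda_0=\cR$, and $a\le b(a)\le a+\sigma$. Thus $a^*\le\cR^{-1/2}$ and $\xi^*\ge\sqrt{\cR}/2>\kappa\lambda_0$, so every equilibrium is an outbreak. Since $Q\le\beta\sigma=1/2$, we have $V\le K/2$.

While $t\le1$ and $s_t\ge1/2$, we have $\lambda_t\ge\cR/e$, and \eqref{eq:xi} gives $\xi_t\ge\sqrt{\cR}/33\ge1$. By \eqref{eq:foc}, either $a_t=0$ or $b(a_t)\le1/\xi_t$. In both cases $n_t\le33^2/\cR$. As $\lambda\le2\cR$, this gives $-\dot s\le2\cdot33^2$. Therefore $s_t\ge1/2$ and $f(\xi_t)\ge f(1)=1$ up to time $t_0=1/(4\cdot33^2)$. By \eqref{eq:Vint}, $L^e\ge1-e^{-\rho t_0}\ge\rho t_0/2$. The policy $a\equiv1$ gives $L^*\le\rho\kappa=\rho/(3\sqrt{\cR})$.
\end{proof}

The last two proofs use the following consequence of \eqref{eq:L}: for any policy and any $T$,
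\begin{equation}\label{eq:simple}
L(a)\ge\rho\kappa e^{-\rho T}(1-s_T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
If the disease is suppressible, \eqref{eq:main} gives finiteness. Suppose it is not. Then $\ug=\gamma(\cR m(\ua)-1)\in(0,g)$, and every equilibrium is an outbreak. Fix $\rho<\min\{\ug,\bar\rho\}$, set $\lambda_0=\kappa^{-\ug/\rho}$, and let $\kappa\to\infty$. Note that $\kappa\lambda_0\to0$.

Under the policy $a\equiv\ua$ we have $1-s_t\le\min\{1,\lambda_0e^{\ug t}/\ug\}$. Integrating,
\[
L^*\le c(\ua)+\rho\kappa\av{1-s}\le c(\ua)+\rho\kappa\,\frac{\ug}{\ug-\rho}\left(\frac{\lambda_0}{\ug}\right)^{\rho/\ug},
\]
which does not depend on $\kappa$.

Now take any equilibrium, and fix $g'\in(0,g)$ and $g''\in(0,\ug)$. Choose $\delta$ as in Lemma \ref{lem:growth}, small enough that also $\dot\lambda\ge g''\lambda$ whenever $s\ge1-\delta$. While $s\ge1-\delta$, the variable $\lambda$ grows at rate at least $g'$ up to the level $\delta/\kappa$, and at rate at least $g''$ afterward. For large $\kappa$, \eqref{eq:depl} keeps it below $g$. So $s$ reaches $1-\delta$ at a time
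\[
T\le\frac{\ug/\rho-1}{g'}\log\kappa+\frac{\log\kappa}{g''}+O(1).
\]
By \eqref{eq:simple}, $L^e$ is at least a positive constant times $\kappa^\alpha$, where $\alpha=1-(\ug-\rho)/g'-\rho/g''$. As $g'\uparrow g$ and $g''\uparrow\ug$, the exponent $\alpha$ tends to $(1-\rho/\ug)(1-\ug/g)>0$. We may therefore take $\alpha>0$, and then $L^e/L^*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quar}]
For the upper bounds, let $k>\max\{g,\rho\}$, so that $p_t\le\lambda_0e^{kt}$. By \eqref{eq:eq}, $\dot V\ge\rho V-Kp$. For $\lambda_0<1$, take $T=k^{-1}\log(1/\lambda_0)$. Then
\[
V_0\le K\int_0^Te^{-\rho t}p_t\,dt+Ke^{-\rho T}\le K\left(\frac1{k-\rho}+1\right)\lambda_0^{\rho/k}.
\]
Hence $L^*\le L^e\le I_0^{\rho/g+o(1)}$. This estimate does not use $g>0$. Applied to the economy with quarantine, for any $k>\max\{g_q,\rho\}$, it gives the bound on $L_q^e$.

For the lower bound, fix $g'\in(0,g)$, take $\delta$ from Lemma \ref{lem:growth}, and let $T=\log(\delta/(\kappa\lambda_0))/g'$. By time $T$, either $s$ has fallen to $1-\delta$ or $\lambda$ has reached $\delta/\kappa$. By \eqref{eq:depl},
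\[
1-s_T\ge\min\{\delta,\ (\delta/\kappa-\lambda_0)/g\},
\]
which is bounded away from zero as $I_0\to0$. By \eqref{eq:simple}, $L^e$ is at least a positive constant times $I_0^{\rho/g'}$. Since $g'<g$ is arbitrary, $L^e=I_0^{\rho/g+o(1)}$.

For small $I_0$ every equilibrium is an outbreak, so Theorem \ref{thm:upper} bounds $L^*$ below by a positive constant times $L^e$. Thus $L^*=I_0^{\rho/g+o(1)}$. Finally, $\max\{g_q,\rho\}<g$ gives $L_q^e/L^*\to0$.
\end{proof}

\end{document}
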